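\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{prop}{Proposition}
\newtheorem*{propone}{Proposition 1}
\newtheorem*{proptwo}{Proposition 2}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Endoscopic data: applications of a fixed point lemma]
{The local-global principle for endoscopic data:\\
applications of a fixed point lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lemaire and Waldspurger, an endoscopic datum of a connected
reductive group over a global field, with or without character, is determined
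up to equivalence by almost all of its localizations. We give a short proof,
in which equivalences are the fixed points of an affine action on a finite
abelian group. The argument also applies to twisted endoscopy for simply
connected groups, where it removes a unitarity hypothesis from a theorem of
Waldspurger.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $G$ is a connected reductive group over a global field $F$ of any
characteristic, $\hat G$ is its dual group, and $W_F$ is the Weil group of $F$.
Let $\ba$ be a class in
$\mathrm{H}^1(W_F,Z(\hat G))/\ker^1(W_F,Z(\hat G))$. An endoscopic datum
$\bG'=(G',\cG',s)$ of $(G,\ba)$ has a localization $\bG'_v$ at every place $v$;
see \ref{result}. Our purpose is to give a simple proof of the main theorem of
Lemaire and Waldspurger \cite[Proposition 1]{LW}:

\begin{propone}
Two endoscopic data of $(G,\ba)$ whose localizations are equivalent at all but
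finitely many places of $F$ are equivalent.
\end{propone}

Here is the argument. We may divide by the centre of $\hat G$ and assume that
the two data have the same semisimple element. Let $A$ be the group of
components of its centralizer, which is abelian. Sections
$h_i\colon W_F\to\cG'_i$ of the two data make $W_F$ act on $A$ by the affine
transformations
\[
x\longmapsto h_2(w)\,x\,h_1(w)^{-1}.
\]
The data are equivalent exactly when this action has a fixed point. By
Chebotarev's theorem, the hypothesis gives a fixed point for each element of
$W_F$ separately. Suppose that $\hat G$ is simple. A nonzero translation has no
fixed point, so our transformations are determined by their linear parts. These
come from outer automorphisms of $\hat G$, so the action is through a group of
order dividing $6$. If there were no common fixed point, there would be two
orbits $\{x_1,x_2,x_3\}$ and $\{y_1,y_2\}$. But then
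\[
x_1+x_2+x_3-y_1-y_2
\]
would be fixed. In general one argues on one simple factor at a time.

The proof in \cite{LW} first reduces to a simple dual group, by developing Weil
restriction for endoscopic data. For $s$ of finite order, it then uses a
construction of Langlands \cite[pp.~708--709]{L} to express equivalence in terms
of the completed Dynkin diagram, and it treats type $D_4$ by a separate
computation. A second construction reduces the general case to that of finite
order. None of these steps occurs below. The results we quote are Chebotarev's
theorem, Steinberg's connectedness theorem, and the fact that a simple group has
$1$, $2$ or $6$ outer automorphisms.

We do keep several ideas from \cite[1.2, 1.6]{LW}: the passage to the adjoint
group, the use of Chebotarev's theorem one element at a time, and the use of
commutativity to descend to a group of diagram automorphisms. Our group $A$
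plays the part of the group denoted there by $\Omega^\sharp$. The fixed point
lemma of \ref{fixed} is an elementary form of a classical fact, familiar from
Sansuc's work on the Hasse principle \cite{Sa}: if a finite Galois module is
split by an extension whose group has cyclic Sylow subgroups, then a class in its
$\mathrm{H}^1$ that is trivial almost everywhere is trivial. The five-term sum
above is the usual restriction-corestriction argument, and the passage to several
simple factors is the argument of Shapiro's lemma.

\smallskip
For twisted endoscopy, Waldspurger \cite{W} showed that the analogue of
Proposition~1 fails in general. He proved it over number fields when $G$ is
semisimple and either simply connected or absolutely almost simple, and the data
are ``$s$-unitary''. He also expected the last hypothesis to be unnecessary. His
method is to classify the data by means of an alcove in a Bruhat--Tits building.
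The argument above gives:

\begin{proptwo}
Suppose that $G$ is semisimple and simply connected. Two endoscopic data of a
twisted space under $G$ whose localizations are equivalent at all but finitely
many places of $F$ are equivalent.
\end{proptwo}

Section \ref{ordinary} contains the whole proof of Proposition 1. Section
\ref{twisted} gives the changes needed for Proposition 2. The classification of
elliptic data, a separate result of \cite{LW} and \cite{W}, is neither used nor
reproved here.

\section{Endoscopic data that are equivalent almost everywhere}\label{ordinary}

\subsection{The result}\label{result}
For each place $v$ we fix an embedding $W_{F_v}\subset W_F$. The quotients of
$W_F$ by open normal subgroups of finite index are the groups $\Gal(K/F)$, for
$K/F$ finite Galois, and the image of $W_{F_v}$ in such a quotient is a
decomposition group at $v$ \cite[\S1]{T}. Put $\LG=\hat G\rtimes W_F$.

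As in \cite{LW}, endoscopic data are those of \cite[I.1.5, VI.3.1]{MW}. In a
datum $\bG'=(G',\cG',s)$ of $(G,\ba)$, the term $s$ is a semisimple element of
$\hat G$ and $\cG'$ is a subgroup of $\LG$. We need only two of the conditions
imposed on them:
\begin{enumerate}
\item[(1)] $\cG'\cap\hat G$ is the connected centralizer $Z_{\hat G}(s)^\circ$,
and the projection $\cG'\to W_F$ has a section that is a continuous
homomorphism;
\item[(2)] every element of $\cG'$ commutes with $s$ modulo $Z(\hat G)$.
\end{enumerate}
The class $\ba$ prescribes the class of the cocycle given by the commutators in
(2), and $G'$ is the quasi-split group determined by $\cG'$. Neither will be used.
By definition,
\begin{enumerate}
\item[(3)] an equivalence from $(G'_1,\cG'_1,s_1)$ to $(G'_2,\cG'_2,s_2)$ is an
element $x\in\hat G$ such that $x\cG'_1x^{-1}=\cG'_2$ and
$xs_1x^{-1}\in Z(\hat G)s_2$.
\end{enumerate}
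The localization $\bG'_v$ has the same element $s$, and its group $\cG'_v$ is the
inverse image of $W_{F_v}$ in $\cG'$. Equivalences of local data are also defined
by (3).

\begin{prop}
Let $\bG'_i=(G'_i,\cG'_i,s_i)$, $i=1,2$, be endoscopic data of $(G,\ba)$, and let
$V$ be the set of places $v$ at which $\bG'_{1,v}$ and $\bG'_{2,v}$ are
equivalent. If $V$ has Dirichlet density $1$, then $\bG'_1$ and $\bG'_2$ are
equivalent.
\end{prop}

\begin{rem}
This contains Proposition 1. That a density hypothesis suffices is already
observed in \cite[1.1]{LW}.
\end{rem}

\subsection{Reduction to the adjoint group}\label{reduction}
Put $H=\hat G/Z(\hat G)$. Since $V$ is not empty, the images of $s_1$ and $s_2$
in $H$ are conjugate. After conjugating the first datum by an element of
$\hat G$, we may assume that they are equal. Call this common image $t$, and put
\[
C=Z_H(t),\qquad A=C/C^\circ .
\]
The group $Z_{\hat G}(s_i)^\circ$ contains a maximal torus of $\hat G$, hence
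contains $Z(\hat G)$. Its image in $H$ is connected and has the same Lie algebra
as $C$, so it is $C^\circ$.

We now replace $\cG'_i$ by its image $\cG'_i/Z(\hat G)$ in $H\rtimes W_F$. By
\ref{result}.(1) and \ref{result}.(2),
\[
\cG'_i=C^\circ\,h_i(W_F),\qquad \cG'_{i,v}=C^\circ\,h_i(W_{F_v}),
\]
where $h_i\colon W_F\to H\rtimes W_F$ is a continuous homomorphic section whose
values commute with $t$. By \ref{result}.(3), the original data are equivalent if
and only if some $x\in C$ conjugates $\cG'_1$ onto $\cG'_2$. The same holds at
each place.

\subsection{Equivalences as fixed points}\label{action}
For $w\in W_F$, let $\ell_w$ be the automorphism of $H$ given by conjugation by
$h_1(w)$. It preserves $C$ and $C^\circ$. Put $c(w)=h_2(w)h_1(w)^{-1}$, an element
of $C$. The formula
\[
w*x=h_2(w)\,x\,h_1(w)^{-1}=c(w)\,\ell_w(x)\tag{1}
\]
defines a continuous action of $W_F$ on the space $C$, and hence on its finite
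set of components $A$. The kernel of the action on $A$ is open and of finite
index, so this action factors through a finite group $\Gal(K/F)$. We have:
\begin{enumerate}
\item[(2)] the two data are equivalent if and only if $W_F$ fixes a point of $A$;
their localizations at $v$ are equivalent if and only if $W_{F_v}$ does.
\end{enumerate}
Indeed, the fibre of $\cG'_i$ over $w$ is $C^\circ h_i(w)$. An element $x\in C$
normalizes $C^\circ$, so it conjugates the first fibre onto the second if and only
if $xh_1(w)x^{-1}\in C^\circ h_2(w)$. This says that $x\in C^\circ(w*x)$, which
proves (2).

It follows that
\begin{enumerate}
\item[(3)] every element of $W_F$ fixes a point of $A$.
\end{enumerate}
Indeed, let $\sigma\in\Gal(K/F)$. By Chebotarev's theorem \cite[Chapter 6]{FJ},
the unramified places whose Frobenius class contains $\sigma$ have positive
density, so one of them lies in $V$. By (2), a conjugate of $\sigma$ has a fixed
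point. Hence so does $\sigma$.

It remains to deduce from (3) that there is a common fixed point.

\subsection{The group of components}\label{components}
Let $S$ be a simple adjoint group over $\mathbb C$. Let $\tilde S$ be its simply
connected cover and $Z$ the centre of $\tilde S$. We use two classical facts:
\begin{enumerate}
\item[(1)] the group of fixed points of a semisimple automorphism of $\tilde S$ is
connected; in particular, so is the centralizer of a semisimple element of
$\tilde S$ \cite[Theorem 8.1]{St};
\item[(2)] the order of $\Out(S)$ divides $6$, because this group embeds in the
automorphism group of a connected Dynkin diagram \cite[27.4]{H}.
\end{enumerate}

\begin{lem}
Let $r\in S$ be semisimple. The group $\pi_0(Z_S(r))$ is abelian, and the
automorphisms of $S$ that fix $r$ act on it through a group of order dividing~$6$.
\end{lem}

\begin{proof}
The first assertion is well known; we recall the reason. Denoting lifts to
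$\tilde S$ by tildes, we have a homomorphism
\[
Z_S(r)\longrightarrow Z,\qquad
x\longmapsto\tilde x\,\tilde r\,\tilde x^{-1}\tilde r^{-1}.
\]
Its kernel has finite index. It is the image of $Z_{\tilde S}(\tilde r)$, so it is
connected by (1). Thus $\pi_0(Z_S(r))$ embeds in $Z$ and is abelian.

An inner automorphism that fixes $r$ is conjugation by an element of $Z_S(r)$, so
it acts trivially on this abelian group. The automorphisms that fix $r$ therefore
act through a subgroup of $\Out(S)$, and we apply (2).
\end{proof}

\subsection{The fixed point lemma}\label{fixed}
An affine transformation of an abelian group $M$ is a map $x\mapsto\ell(x)+c$,
where $c\in M$ and $\ell$ is an automorphism of $M$, called its linear part. Such
a map preserves integral linear combinations whose coefficients have sum $1$.

\begin{lem}
Let $\Gamma$ be a group of affine transformations of $M$ whose linear parts form a
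group of order dividing $6$. If every element of $\Gamma$ has a fixed point, then
$\Gamma$ has a fixed point.
\end{lem}

\begin{proof}
The group $\Gamma$ contains no nonzero translation, so it is isomorphic to its
group of linear parts. If its order is at most $3$, it is cyclic, and we take a
fixed point of a generator. If its order is $6$, choose a point $x$ fixed by an
element of order $2$ and a point $y$ fixed by an element of order $3$. Either one
of them is fixed by $\Gamma$, or their orbits $\{x_1,x_2,x_3\}$ and $\{y_1,y_2\}$
have three and two elements. In the latter case $x_1+x_2+x_3-y_1-y_2$ is fixed by
$\Gamma$.
\end{proof}

\subsection{Proof of the proposition}\label{conclusion}
Write $H=\prod_{j\in J}H_j$ as the product of its simple factors. Then
$C=\prod_jC_j$ and $A=\prod_jA_j$, where $C_j=C\cap H_j$ and $A_j=\pi_0(C_j)$. The
group $W_F$ acts on $J$ by the rule $\ell_w(H_j)=H_{wj}$. Let $W_j$ be the
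stabilizer of $j$. For $w\in W_j$, the automorphism $\ell_w$ of $H_j$ fixes the
component $t_j$ of $t$. So the lemma of \ref{components} gives:
\begin{enumerate}
\item[(1)] $A_j$ is abelian, and the $\ell_w$ with $w\in W_j$ induce on it a group
of order dividing~$6$.
\end{enumerate}

By \ref{action}.(1), for $b=(b_j)\in A$, the component of $w*b$ of index $wj$
depends only on $w$ and $b_j$. We denote it by $w\cdot b_j$:
\[
w\cdot b_j=(w*b)_{wj}=c(w)_{wj}\,\ell_w(b_j).\tag{2}
\]
Since $*$ is an action, this defines an action of $W_F$ on the disjoint union of
the $A_j$. In particular $W_j$ acts on $A_j$ by affine transformations, with
linear parts $\ell_w$. Each $w\in W_j$ fixes a point of $A$ by \ref{action}.(3),
and so fixes the component of that point in $A_j$. By (1) and the lemma of
\ref{fixed}, the group $W_j$ has a fixed point in $A_j$.

Choose one index $j$ in each orbit of $W_F$ in $J$, and a point $b_j\in A_j$ fixed
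by $W_j$. Put $b_{wj}=w\cdot b_j$ for $w\in W_F$. This depends only on $wW_j$, so
it defines a point $b\in A$, and $b$ is fixed by $W_F$ by (2). By
\ref{action}.(2), the two data are equivalent. This proves the proposition of
\ref{result}, and with it Proposition~1.\qed

\section{The twisted case for a simply connected group}\label{twisted}

\subsection{Hypotheses and definitions}\label{twdef}
In this section $G$ is semisimple and simply connected, so that $H=\hat G$ is
adjoint. A twisted space under $G$ determines an automorphism $\theta$ of $H$, of
finite order, that commutes with the action of $W_F$. In a twisted endoscopic
datum $(G',\cG',s)$, the term $s$ is a semisimple element of the coset $H\theta$.
Conditions (1), (2) and definition (3) of \ref{result} are unchanged; they are
read in $\LG\rtimes\langle\theta\rangle$, with $Z(\hat G)=1$. These are the
definitions of \cite[\S2]{W}, and they make sense over any global field.

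Take two such data that are equivalent almost everywhere. After conjugation we
may assume that $s_1=s_2$. Call this element $t$, and let $u$ be the semisimple
automorphism of $H$ given by conjugation by $t$. Then $C=Z_H(t)$ is the group
$H^u$ of fixed points of $u$. We again have $\cG'_i=C^\circ h_i(W_F)$, with
sections $h_i$ that commute with $t$. Hence \ref{action} applies word for word,
and the automorphisms $\ell_w$ commute with $u$.

\subsection{The group of components}\label{twcomp}
We keep the notation $S$, $\tilde S$, $Z$ of \ref{components}.

\begin{lem}
Let $\rho$ be a semisimple automorphism of $S$. The group $\pi_0(S^\rho)$ is
abelian, and the automorphisms of $S$ that commute with $\rho$ act on it through a
group of order dividing $6$.
\end{lem}

\begin{proof}
Lift $\rho$ to $\tilde S$ and consider the homomorphism
\[
S^\rho\longrightarrow Z/\{z\rho(z)^{-1}:z\in Z\},\qquad
x\longmapsto\tilde x\,\rho(\tilde x)^{-1}.
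\]
Its kernel is the image of $\tilde S^\rho$, which is connected by
\ref{components}.(1). So $\pi_0(S^\rho)$ embeds in a quotient of $Z$ and is
abelian. Since $S$ has trivial centre, an inner automorphism $\Int_g$ commutes
with $\rho$ only if $g\in S^\rho$, and it then acts trivially on $\pi_0(S^\rho)$.
We conclude by \ref{components}.(2).
\end{proof}

\subsection{Proof of Proposition 2}
Let $J$ now be the set of orbits of $u$ on the simple factors of $H$, and let
$H_j$ be the product of the factors in the orbit $j$. The $\ell_w$ permute the
$H_j$, and $C=\prod_jC_j$ with $C_j=H_j^u$. Define $A_j$ and $W_j$ as in
\ref{conclusion}. We check that \ref{conclusion}.(1) still holds.

Write $H_j=S\times u(S)\times\dots\times u^{n-1}(S)$ with $S$ simple, and let
$\rho$ be the restriction of $u^n$ to $S$. The projection onto $S$ identifies
$C_j$ with $S^\rho$; its inverse is $y\mapsto y\,u(y)\cdots u^{n-1}(y)$. For
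$w\in W_j$, choose $k$ such that $\varphi=u^k\ell_w$ preserves $S$. Then $\varphi$
agrees with $\ell_w$ on $C_j$ and commutes with the projection onto $S$. Thus
$\ell_w$ acts on $C_j\simeq S^\rho$ as the automorphism $\varphi|_S$, which
commutes with $\rho$. The lemma of \ref{twcomp} now gives \ref{conclusion}.(1).

The rest of \ref{conclusion} does not use the simplicity of the $H_j$. It yields a
point of $A$ fixed by $W_F$, and hence an equivalence between the two data.\qed

\end{document}
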